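# Fragmented condensation in a molecular chain and energy transfer under a high power source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a molecular chain that is pumped by a source, drained by a sink and relaxed by phonons. Its steady state at high source power is obtained from the many-body master equation, without factorizing correlations. For any network of phonon transitions, the modes that condense form the kernel of the directed graph of downward transitions. Condensation is therefore complete only if the lowest mode couples directly to every other mode. A chain of $\ell$ sites with constant inhomogeneity has $\lceil \ell/2\rceil$ condensates instead of one. Their scaled occupations converge to the unique stationary law of an explicit diffusion, which fixes the limiting energy transfer efficiency. For a sink at the end and $\ell\ge3$, this efficiency is strictly above the known single-condensate value. We obtain the leading correction when relaxation is fast. When relaxation is slow, the efficiency is of order $\ell^{-1}$ rather than $\ell^{-3}$, and no position of the sink improves it by more than a factor independent of the length.

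## I. Introduction

We ask how the excitations of a strongly pumped molecular chain are shared among its modes, and how much of their energy reaches a sink. Fröhlich found that pumped oscillators in a heat bath collect their excitations in the lowest mode [1]. Mills developed the corresponding expansion at high power [2].

Tay derived rate equations of this kind for a chain whose coupling to phonons has a constant inhomogeneity [3,4]. His transition rates vanish between modes of equal parity. He noted that the expansion fails for modes not coupled to the lowest one, and estimated their occupations separately. In the high power efficiency, however, he kept only the lowest mode. That efficiency falls as $\ell^{-3}$ for a sink at the end of the chain and as $\ell^{-1}$ for a sink at its center.

Fluctuations and correlations in the Fröhlich model were studied in Refs. [5–7]. Condensation into several modes is known from the mean-field theory of Bose selection [8,9], which also discusses vanishing rates at fixed particle number. With a pump and a single bath, that theory predicts that only the ground state generically survives at strong pumping [10]. Alternating occupations occur near the boundary of a bosonic lattice with asymmetric hopping [11]. Recently, a ladder pumped at one level was treated by factorizing its correlations [12].

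In this work we take the high power limit of the master equation itself, at any temperature and chain length. We identify the condensed modes for an arbitrary transition network, find their joint law in the chain, and correct the efficiency of Ref. [3].

Section II sets up the model. In Sec. III we derive bounds that hold at every source power. Section IV gives the limiting steady state, and Sec. V the efficiency. The longer proofs are in the appendices.

## II. Molecular chain with source and sink

We use the model of Ref. [3] with $\hbar=k_B=1$, $\ell\ge3$ and $L=\ell+1$. The modes $\sigma=1,\dots,\ell$ have wave numbers $k_\sigma=\pi\sigma/L$ and

$$
\omega_\sigma=\omega_0+2J\cos k_\sigma,\qquad 
\alpha^{(z)}_\sigma=\frac2L\sin^2(k_\sigma z),\qquad 
\epsilon_\sigma=\alpha^{(z)}_\sigma\gamma_{\rm s}+\gamma_{\rm r}. \tag{1}
$$

We assume $\omega_0>2J>0$, so that mode $\ell$ is the lowest. The sink at site $z$ has rate $\gamma_{\rm s}>0$, and radiation has rate $\gamma_{\rm r}>0$. The source injects $s$ excitations per unit time at site 1, with weights $\alpha_\sigma\equiv\alpha_\sigma^{(1)}>0$ that sum to one.

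The symmetric transition rates are

$$
\Gamma_{\mu\nu}=\frac{4\eta^2\gamma_{\rm d}}{L^2}\,\frac{\sin^2k_\mu\sin^2k_\nu}{(\cos k_\mu-\cos k_\nu)^4},\qquad \mu-\nu\ \text{odd}, \tag{2}
$$

and zero otherwise. Here $\eta$ is the inhomogeneity and $\gamma_{\rm d}$ the dephasing rate. The scale of the rates is $\Gamma_0=4\eta^2\gamma_{\rm d}L^2/\pi^4>0$.

Let $n^{\rm th}_{\mu\nu}=(e^{|\omega_\mu-\omega_\nu|/T}-1)^{-1}$ with $T\ge0$. A single exciton goes from $\sigma$ to $\sigma'$ at rate $R_{\sigma'\sigma}$, where

$$
R_{\nu\mu}=\Gamma_{\mu\nu}(n^{\rm th}_{\mu\nu}+1),\qquad R_{\mu\nu}=\Gamma_{\mu\nu}n^{\rm th}_{\mu\nu},\qquad \mu<\nu. \tag{3}
$$

With $H=\sum\omega_\sigma A_\sigma^\dagger A_\sigma$ and $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$, the master equation is

$$
\dot\rho=-i[H,\rho]+\sum_{\sigma\ne\sigma'}R_{\sigma'\sigma}\mathcal D[A^\dagger_{\sigma'}A_\sigma]\rho
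+\sum_\sigma\Big(s\alpha_\sigma\mathcal D[A_\sigma^\dagger]+(s\alpha_\sigma+\epsilon_\sigma)\mathcal D[A_\sigma]\Big)\rho. \tag{4}
$$

The source term is the reservoir dissipator of App. C of Ref. [3] in its pure source limit. Factorizing $\langle n_\sigma n_{\sigma'}\rangle$ would give the rate equations of that reference.

The diagonal elements of $\rho$ in the Fock basis evolve on their own. They define an irreducible Markov chain of occupation numbers $n=(n_\sigma)$, whose generator we call $\mathcal L$. Phonons conserve $N=\sum n_\sigma$, and direct evaluation gives

$$\mathcal LN^p\le C_p\,s(N+1)^{p-1}-\gamma_{\rm r}N^p .$$

By the Foster–Lyapunov criterion [13], the chain does not explode and has a unique stationary distribution, with $\langle N^p\rangle\le C_p'(1+s)^p$. Hence $\langle\mathcal Lf\rangle=0$ for every polynomially bounded $f$. In particular, $\sum\epsilon_\sigma\langle n_\sigma\rangle=s$.

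We will use

$$
G_{\sigma\sigma'}=R_{\sigma\sigma'}-R_{\sigma'\sigma}=\Gamma_{\sigma\sigma'}\,{\rm sgn}(\sigma-\sigma'),\qquad 
r_\sigma=\epsilon_\sigma+\sum_{\sigma'}R_{\sigma'\sigma}. \tag{5}
$$

The energy transfer efficiency is

$$
\eta_e=\frac{\gamma_{\rm s}}{s\omega_0}\sum_\sigma\omega_\sigma\alpha^{(z)}_\sigma\langle n_\sigma\rangle. \tag{6}
$$

## III. Occupation numbers at steady state

This section holds for any symmetric rates $\Gamma_{\mu\nu}\ge0$ and any positive $\alpha_\sigma$ and $\epsilon_\sigma$.

The occupation $n_\sigma$ rises by one at rate $(n_\sigma+1)b_\sigma$ and falls by one at rate $n_\sigma d_\sigma$, where

$$
b_\sigma=s\alpha_\sigma+\sum_{\sigma'}R_{\sigma\sigma'}n_{\sigma'},\qquad 
d_\sigma=b_\sigma+r_\sigma-(Gn)_\sigma\ \ge\ s\alpha_\sigma. \tag{7}
$$

Write $\langle f;E\rangle$ for the average of $f$ times the indicator of an event $E$. At steady state no net probability flows between $n_\sigma=k$ and $n_\sigma=k+1$. The common factor $k+1$ cancels, leaving $\langle b_\sigma;n_\sigma=k\rangle=\langle d_\sigma;n_\sigma=k+1\rangle$. Summing from $k$ upward gives the exact identity

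$$
\langle d_\sigma;\,n_\sigma=k\rangle=\big\langle r_\sigma-(Gn)_\sigma;\ n_\sigma\ge k\big\rangle. \tag{8}
$$

Its left side is nonnegative, so the case $k=0$ gives

$$
\sum_{\mu<\sigma}\Gamma_{\mu\sigma}\langle n_\mu\rangle\le r_\sigma+\sum_{\nu>\sigma}\Gamma_{\sigma\nu}\langle n_\nu\rangle. \tag{9}
$$

This is an exact counterpart of the mean-field selection inequality of Refs. [8,10]. For general $k$, we use $d_\sigma\ge s\alpha_\sigma$ and drop the negative terms on the right of Eq. (8):

$$
s\alpha_\sigma\,{\rm Prob}(n_\sigma=k)\le r_\sigma+\sum_{\nu>\sigma}\Gamma_{\sigma\nu}\langle n_\nu\rangle. \tag{10}
$$

Suppose that the neighbours of $\sigma$ of lower energy have bounded occupations. Then Eq. (9) bounds its neighbours of higher energy, while Eq. (10) forces $n_\sigma$ to spread over a range of order $s$.

We therefore go up the spectrum, $\sigma=\ell,\ell-1,\dots,1$, and put $\sigma$ in a set $S$ if it is coupled to no mode already in $S$. The result is the *kernel* of the directed graph of downward transitions. Let $O$ be its complement. In the same order we define

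$$
Q_\mu=r_\mu+\sum_{\nu\in O,\ \nu>\mu}\Gamma_{\mu\nu}U_\nu\quad(\mu\in S),\qquad 
U_\nu=\min_{\mu\in S,\ \mu>\nu,\ \Gamma_{\mu\nu}>0}\frac{Q_\mu}{\Gamma_{\mu\nu}}\quad(\nu\in O). \tag{11}
$$

These constants do not depend on $s$. All neighbours of a mode in $S$ lie in $O$. Induction with Eqs. (9) and (10) then proves that, for every $s>0$ and every $k$,

$$
\boxed{\ \langle n_\nu\rangle\le U_\nu\quad(\nu\in O),\qquad 
{\rm Prob}(n_\mu=k)\le\frac{Q_\mu}{s\alpha_\mu}\quad(\mu\in S).\ } \tag{12}
$$

Adding to $n_\mu$ an independent variable uniform on $[0,1]$ produces a density bounded by $Q_\mu/(s\alpha_\mu)$. It follows that

$$
\langle n_\mu\rangle\ge\frac{s\alpha_\mu}{2Q_\mu}-\frac12,\qquad \mu\in S. \tag{13}
$$

*The modes that condense at high power are exactly those in the kernel.* This set depends only on which transitions are allowed and on the order of the levels. Condensation into the lowest mode is complete if and only if $\Gamma_{\sigma\ell}>0$ for all $\sigma<\ell$.

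For the rates (2) we have $S=\{\ell,\ell-2,\ell-4,\dots\}$, so there are $\lceil\ell/2\rceil$ condensates. In the paired model of Ref. [4], $S$ consists of the lower mode of each pair and the unpaired mode, if there is one.

The factorized equations lead to the same set. Their steady states satisfy

$$n_\sigma\,[r_\sigma-(Gn)_\sigma]=s\alpha_\sigma+\sum_{\sigma'}R_{\sigma\sigma'}n_{\sigma'}>0 .$$

The same induction gives $n_\nu\le U_\nu$ on $O$ and $n_\mu\ge s\alpha_\mu/Q_\mu$ on $S$.

## IV. Steady state under high power source

We return to the rates (2), for which every transition connects $S$ to $O$. From now on $\mu\in S$ and $\nu\in O$.

### A. Limiting distribution

Put $x_\mu=n_\mu/s$ and define

$$
y_\nu(x)=\sum_\mu G_{\mu\nu}x_\mu,\qquad w_\nu(x)=\alpha_\nu+\sum_\mu R_{\nu\mu}x_\mu. \tag{14}
$$

By Eq. (7), $b_\nu=sw_\nu$ and $d_\nu=s(w_\nu+y_\nu)+r_\nu$. The modes in $O$ thus relax on a time scale $1/s$ to the mean $w_\nu/y_\nu$. Inserting this mean in the dynamics of the condensates suggests

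$$
dx_\mu=\Big[\alpha_\mu-r_\mu x_\mu+x_\mu\sum_\nu G_{\mu\nu}\frac{w_\nu(x)}{y_\nu(x)}\Big]dt+\sqrt{2\alpha_\mu x_\mu}\,dW_\mu, \tag{15}
$$

where the $W_\mu$ are independent Brownian motions. By a solution we mean a continuous process with $x_\mu>0$, $y_\nu\ge0$ and $\int_0^t dt'/y_\nu<\infty$ for all $t$. The following statement is proved in Apps. B and C.

*Equation (15) has a stationary solution, and its one-time law $\pi$ is unique. As $s\to\infty$, the steady state variables $(n_\mu/s,\,n_\nu)$ converge jointly in distribution. The limit $x$ of the first group has law $\pi$. Given $x$, the limits of the $n_\nu$ are independent and geometric, with means $w_\nu/y_\nu$.*

We write $\mathbb E$ for averages over $\pi$ and $\bar x_\mu=\mathbb Ex_\mu$. The moment bounds of Sec. II show that $\pi$ has all moments and that $\langle n_\mu\rangle/s\to\bar x_\mu$.

We record one consequence of Eq. (9). Let $\hat x\ge0$ be a fixed vector with all $y_\nu(\hat x)\ge0$. Multiplying Eq. (9) for $\sigma=\mu$ by $\hat x_\mu$, summing over $S$ and applying Fatou's lemma gives

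$$
\sum_\nu y_\nu(\hat x)\,\mathbb E\frac{w_\nu}{y_\nu}\le\sum_\mu r_\mu\hat x_\mu. \tag{16}
$$

### B. Chain with three sites

For $\ell=3$ we have $\alpha_1=\alpha_3=\frac14$, $\alpha_2=\frac12$ and $\epsilon_1=\epsilon_3\equiv\epsilon$. The two transitions have equal rates and equal gaps. Let

$$g=\Gamma_{12}(2n^{\rm th}_{12}+1),\qquad X=x_1+x_3,\qquad P=x_1x_3 .$$

The drifts of $x_1$ and $x_3$ are $\frac14-\epsilon x_\mu\mp(x_\mu/2+gP)/(x_3-x_1)$, with the upper sign for $\mu=1$. The singular terms cancel in $X$ and $P$, whose drifts are $1-\epsilon X$ and $X/4-(2\epsilon+g)P$. Itô's formula then determines all the moments $M_{a,b}=\mathbb E\,X^aP^b$:

$$
4\,[a\epsilon+b(2\epsilon+g)]\,M_{a,b}=a(a+4b+3)M_{a-1,b}+b^2M_{a+1,b-1}. \tag{17}
$$

The case $b=0$ shows that $X$ has a gamma distribution of shape 4 and mean $1/\epsilon$. The moments therefore determine $\pi$.

Since $x_1\ge P/X$, the Cauchy–Schwarz inequality bounds the share of the excitations in the *highest* mode:

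$$
\epsilon\bar x_1\ge\frac{\epsilon M_{0,1}^2}{M_{1,1}}=\frac{3+u}{(2+u)(18+5u)},\qquad u=g/\epsilon. \tag{18}
$$

The reference parameters of Ref. [3], at 77 K with a sink at the end, give $u\approx0.46$. The share is then above 6%.

At $g=0$, integration by parts shows that Eq. (17) is satisfied by the density proportional to $(x_3-x_1)^2e^{-4\epsilon(x_1+x_3)}$ on $0<x_1<x_3$. This density is thus the limit of $\pi$ as $g\to0$. It is the eigenvalue law of a $2\times2$ complex Wishart matrix, and Eq. (15) becomes a Laguerre process [14]. Its smaller eigenvalue has tail $e^{-8\epsilon x}$, so $\epsilon\bar x_1\to1/8$.

The factorized equations instead set both drifts to zero at high power, which gives $\epsilon x_1\to(2-\sqrt2)/4\approx0.146$. Factorization does not become exact, however large the occupations are.

## V. Energy transfer efficiency at steady state

Equations (6), (12) and (13) and the convergence of the means show that $\eta_e$ has the limit

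$$
\boxed{\ \eta_\infty=\sum_{\mu\in S}p_\mu\,\eta^{(\mu)},\qquad 
\eta^{(\mu)}=\frac{\omega_\mu}{\omega_0}\,\frac{\alpha_\mu^{(z)}\gamma_{\rm s}}{\alpha^{(z)}_\mu\gamma_{\rm s}+\gamma_{\rm r}},\qquad p_\mu=\epsilon_\mu\bar x_\mu.\ } \tag{19}
$$

The weights sum to one and satisfy $p_\mu\ge\epsilon_\mu\alpha_\mu/(2Q_\mu)>0$. The high power efficiency of Ref. [3] is $\eta^{(\ell)}$.

For a sink at the end, $\alpha^{(\ell)}_\mu=\alpha_\mu\ge\alpha_\ell$. For a sink at the center of a chain of odd length, $\alpha_\mu^{(z)}=2/L$ throughout $S$. In both cases $\eta^{(\mu)}>\eta^{(\ell)}$ for $\mu\ne\ell$, so $\eta_\infty>\eta^{(\ell)}$. We now determine the size of the difference.

### A. Fast relaxation

It is convenient to subtract the thermal occupations imposed by the lowest condensate. Define

$$
\Lambda_{\nu\mu}=R_{\nu\mu}-G_{\mu\nu}n^{\rm th}_{\nu\ell}=
\begin{cases}\Gamma_{\mu\nu}\,(1+n^{\rm th}_{\mu\nu}+n^{\rm th}_{\nu\ell}),&\nu>\mu,\\[2pt] 
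\Gamma_{\mu\nu}\,(n^{\rm th}_{\mu\nu}-n^{\rm th}_{\nu\ell}),&\nu<\mu,\end{cases} \tag{20}
$$

and $\Lambda_\mu=\sum_\nu\Lambda_{\nu\mu}$. These rates are nonnegative, and they vanish for $\mu=\ell$. The drift in Eq. (15) becomes

$$
\alpha_\mu-(\epsilon_\mu+\Lambda_\mu)x_\mu+x_\mu(G\delta)_\mu,\qquad 
\delta_\nu\equiv\frac{w_\nu}{y_\nu}-n^{\rm th}_{\nu\ell}=\frac{\alpha_\nu+\sum_\mu\Lambda_{\nu\mu}x_\mu}{y_\nu}>0. \tag{21}
$$

We first bound the excited condensates. Set $\phi_\mu=\omega_\mu-\omega_\ell$ on $S$ and $\phi_\nu=\phi_{\nu+1}$ on $O$, and let $F=\sum_\mu\phi_\mu x_\mu$. As $\phi$ is monotone, $G_{\mu\nu}\phi_\mu\le G_{\mu\nu}\phi_\nu$. Also $\sum_\sigma\alpha_\sigma\phi_\sigma\le\omega_0-\omega_\ell\le2J$. By Eq. (21), the drift of $F$ is at most

$$2J-\sum_{\mu\ne\ell}D_\mu x_\mu,\qquad D_\mu=\sum_\nu\Lambda_{\nu\mu}(\phi_\mu-\phi_\nu).$$

In $D_\mu$ the term $\nu=\mu-1$ vanishes, and only terms with $\nu\le\mu-3$ can be negative. For a gap $\omega$ we have $\omega(n^{\rm th}+1)\ge\max(\omega,T)$ and $\omega n^{\rm th}\le T$. With the bounds (A2) of App. A, these give

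$$
D_\mu\ge\Gamma_{\mu,\mu+1}\max(T,\omega_\mu-\omega_{\mu+1})-T\!\sum_{\nu\le\mu-3}\!\Gamma_{\mu\nu}
\ \ge\ \frac{\Gamma_0}{2}\max(T,\omega_\mu-\omega_{\mu+1}). \tag{22}
$$

Let $D=\min_{\mu\ne\ell}D_\mu$. Since $\phi_\mu\le4J$, the drift of $F^2$ is at most $2F\,[6J-DF/(4J)]$. Both drifts average to zero at steady state. Hence, for all values of the parameters,

$$
\sum_{\mu\ne\ell}\bar x_\mu\le\frac{2J}{D},\qquad (\mathbb EF^2)^{1/2}\le\frac{24J^2}{D}. \tag{23}
$$

Next, Eq. (16) with $\hat x$ supported on mode $\ell$ reads $\sum_\nu\Gamma_{\nu\ell}\mathbb E\delta_\nu\le\epsilon_\ell$. It implies

$$\mathbb E|(G\delta)_\mu|\le K_\mu\epsilon_\ell,\qquad K_\mu=\max_\nu\Gamma_{\mu\nu}/\Gamma_{\nu\ell},$$

where $K_\mu$ depends only on $\mu$ and $\ell$. Applying Itô's formula to a function $f(x_\mu)$ with $xf'(x)=1-e^{-\lambda x}$ yields

$$\big|\alpha_\mu\lambda\,\mathbb Ee^{-\lambda x_\mu}-(\epsilon_\mu+\Lambda_\mu)(1-\mathbb Ee^{-\lambda x_\mu})\big|\le K_\mu\epsilon_\ell .$$

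In terms of $u_\mu=(\epsilon_\mu+\Lambda_\mu)x_\mu/\alpha_\mu$, this gives

$$
\Big|\mathbb Ee^{-\lambda u_\mu}-\frac1{1+\lambda}\Big|\le\frac{K_\mu\epsilon_\ell}{\epsilon_\mu+\Lambda_\mu},\qquad\lambda>0. \tag{24}
$$

Now let $\Gamma_0\to\infty$ with $\ell$, $J$, $T$ and the loss rates fixed. By Eq. (24), each excited condensate becomes exponentially distributed. By Eq. (23), $\mathbb Eu_\mu^2$ stays bounded for $\mu\ne\ell$. Expanding Eq. (24) in $\lambda$ gives $|\mathbb Eu_\mu-1|=O(\lambda)+O(1/\lambda\Gamma_0)$, and we choose $\lambda$ of order $\Gamma_0^{-1/2}$. The result is

$$
\eta_\infty=\eta^{(\ell)}+\sum_{\mu\in S,\ \mu\ne\ell}\frac{\epsilon_\mu\alpha_\mu}{\Lambda_\mu}\big(\eta^{(\mu)}-\eta^{(\ell)}\big)+O(\Gamma_0^{-3/2}). \tag{25}
$$

The single-condensate formula is thus the leading term for fast relaxation. The occupation $s\alpha_\mu/\Lambda_\mu$ refines the estimate in Ref. [3], which omits the terms with $\nu<\mu$.

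### B. Slow relaxation

Place the sink at the end of the chain. Below, $c$ and $C$ denote positive absolute constants. For $L$ larger than an absolute constant, App. D constructs nonnegative vectors $\hat x_\mu$ and $\chi_\nu$ such that

$$
y_\nu(\hat x)\ge c\,\Gamma_0L^{-3/2},\qquad \sum_\mu\hat x_\mu\le C\sqrt L,\qquad 
\sum_\nu\chi_\nu y_\nu(x)\le C\Gamma_0\sum_\mu\alpha_\mu x_\mu\quad\text{for all }x\ge0. \tag{26}
$$

Moreover, $\chi_\nu=1$ in the middle third of the spectrum, where $\alpha_\nu\ge1/L$.

Jensen's inequality gives $\mathbb E(w_\nu/y_\nu)\ge\alpha_\nu/y_\nu(\bar x)$. We combine it with the Cauchy–Schwarz inequality and Eqs. (16) and (26):

$$
\frac{c\,\Gamma_0}{\sqrt L}\le\Big(\sum_\nu\sqrt{\alpha_\nu y_\nu(\hat x)\chi_\nu}\Big)^2
\le\sum_\nu\frac{\alpha_\nu y_\nu(\hat x)}{y_\nu(\bar x)}\ \sum_\nu\chi_\nu y_\nu(\bar x)
\le C\sqrt L\,\Gamma_0\,\big(\max_\mu r_\mu\big)\sum_\mu\alpha_\mu\bar x_\mu. \tag{27}
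$$

Let $\Gamma_*=\max_\sigma\sum_{\sigma'}R_{\sigma'\sigma}$ be the largest phonon scattering rate of a single exciton. Then $r_\mu\le\gamma_{\rm r}+2\gamma_{\rm s}/L+\Gamma_*$. Since $\eta_\infty\ge(\omega_\ell/\omega_0)\gamma_{\rm s}\sum\alpha_\mu\bar x_\mu$, we obtain

$$
\boxed{\ c\,\frac{\omega_\ell}{\omega_0}\,\frac{\gamma_{\rm s}}{\gamma_{\rm s}+L(\gamma_{\rm r}+\Gamma_*)}\ \le\ \eta_\infty\ \le\ \frac{\omega_1}{\omega_0}\,\frac{\gamma_{\rm s}}{\gamma_{\rm s}+L\gamma_{\rm r}/2}.\ } \tag{28}
$$

For the finitely many smaller $L$, the lower bound follows from $\eta_\infty\ge\eta^{(\ell)}$ after reducing $c$. The upper bound follows from Eq. (19) and $\alpha^{(z)}_\mu\le2/L$, and holds for every position of the sink.

When $\Gamma_*\le\gamma_{\rm r}$, the two sides differ by at most a factor $C\omega_1/\omega_\ell$, whatever the length. A sink at the end is then within that factor of the best possible sink.

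If also $\gamma_{\rm s}\le L\gamma_{\rm r}$, the efficiency is of order $\gamma_{\rm s}/(L\gamma_{\rm r})$. The single-condensate value obeys

$$\eta^{(\ell)}\le\frac{\omega_\ell}{\omega_0}\,\frac{2\pi^2\gamma_{\rm s}}{L^3\gamma_{\rm r}},$$

so *it is too small by a factor of at least $cL^2$*. This happens although the stimulated transition rates diverge with $s$.

### C. Long chain at fixed parameters

The condition $\Gamma_*\le\gamma_{\rm r}$ eventually fails if $\ell$ grows with all other parameters fixed. For $T>0$, Eqs. (22) and (23) give $\sum_{\mu\ne\ell}\bar x_\mu\le4J/(\Gamma_0T)$. With a sink at the end, Eq. (19) then yields

$$
0<\eta_\infty-\eta^{(\ell)}\le\frac{\omega_1}{\omega_0}\,\frac{2\pi^4J\gamma_{\rm s}}{\eta^2\gamma_{\rm d}\,T\,L^3}. \tag{29}
$$

In this limit the $\ell^{-3}$ law of Ref. [3] holds for the full master equation.

At $T=0$ we have $\Gamma_*\le C\Gamma_0$, and Eq. (28) gives

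$$
\liminf_{\ell\to\infty}\frac{\eta_\infty}{\eta^{(\ell)}}\ge c\,\frac{\gamma_{\rm r}}{\eta^2\gamma_{\rm d}}. \tag{30}
$$

For weak inhomogeneity at zero temperature, the single-condensate formula therefore stays too small even in arbitrarily long chains.

## VI. Conclusion

The condensates of a strongly pumped system with one heat bath are selected by the graph of allowed transitions. In the chain with constant inhomogeneity, every second mode condenses. The diffusion (15) gives the joint law of the condensates and the limiting efficiency (19). The advantage of a central sink over a sink at the end is of order $\ell^2$ in the single-condensate picture, but it is bounded when phonon scattering is slower than radiative decay.

These results concern the master equation (4). We have not examined up to what power its weak coupling and harmonic approximations describe a real molecule. Small rates that couple the lowest mode to the modes of its own parity would restore a single condensate as $s\to\infty$. By Eq. (12), those modes would then saturate at no more than $r_\ell/\Gamma_{\mu\ell}$. We have not obtained the rate of convergence in $s$, nor matching bounds on $\eta_\infty$ between the regimes of Sec. V.

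## Appendix A: Bounds on transition rates

Let $\theta=\pi/(2L)$ and $f(d)=\theta^2/\sin^2(d\theta)$. We use

$$\sin k_\mu\sin k_\nu=\sin^2(\mu+\nu)\theta-\sin^2(\mu-\nu)\theta,\qquad 
|\cos k_\mu-\cos k_\nu|=2\,|\sin(\mu+\nu)\theta\,\sin(\mu-\nu)\theta|.$$

The nonzero rates (2) become

$$
\Gamma_{\mu\nu}=\Gamma_0\,[f(\mu-\nu)-f(\mu+\nu)]^2
=\Gamma_0\,f(\mu-\nu)^2\,\frac{\sin^2k_\mu\sin^2k_\nu}{\sin^4(\mu+\nu)\theta}, \tag{A1}
$$

with $0<f(\mu+\nu)<f(\mu-\nu)$. For $0<d\le L$ we have $d^{-2}\le f(d)\le\pi^2/(4d^2)$.

For adjacent modes, $\theta\le\pi/8$ implies

$$f(2\sigma+1)\le f(3)\le\frac{(\pi/8)^2}{\sin^2(3\pi/8)}<0.181 .$$

Hence

$$
\Gamma_{\sigma,\sigma+1}\ge\tfrac23\Gamma_0,\qquad 
\sum_{\nu\le\mu-3}\Gamma_{\mu\nu}\le\Gamma_0\,\frac{\pi^4}{16}\Big(\frac{\pi^4}{96}-1\Big)<\frac{\Gamma_0}{10}. \tag{A2}
$$

## Appendix B: Convergence to the diffusion

We run the Markov chain in its steady state and put $X_\sigma=n_\sigma/s$ and $Z=N/s$. Errors written $o(1)$ vanish in probability as $s\to\infty$.

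A family of processes is called C-tight if it is tight and all its limits are continuous. We use the following standard fact [15]. Locally square integrable martingales with vanishing jumps and C-tight brackets are C-tight, and their limits are local martingales with the limiting brackets.

**1. Fixed time.** By Eq. (12) and $\langle Z\rangle\le1/\gamma_{\rm r}$, the pair $(X_\mu,n_\nu)$ is tight. Every subsequential limit $(x,q)$ has $x_\mu>0$, again by Eq. (12).

Let $\varphi$ be smooth with compact support, and let $\psi$ have finite support. Expanding the rates (7) gives, uniformly,

$$s^{-1}\mathcal L[\varphi(X_S)\psi(n_O)]=\varphi(X_S)\,\mathcal G_{X_S}\psi(n_O)+O(1/s).$$

Here $\mathcal G_x$ generates independent chains with birth rates $(q_\nu+1)w_\nu(x)$ and death rates $q_\nu[w_\nu(x)+y_\nu(x)]$. The conditional law of $q$ given $x$ is therefore invariant under $\mathcal G_x$.

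Such a law exists only if every $y_\nu(x)>0$. It is then the product of geometric laws with means $w_\nu/y_\nu$.

**2. The condensates stay away from zero.** Fix a finite time interval and put $\tau_\nu(t)=\int_0^tn_\nu\,dt'$. Its mean is at most $U_\nu t$.

The process $Z$ has drift $1-\sum\epsilon_\sigma X_\sigma$. The bracket of its martingale part grows at a rate bounded by a constant times $1+Z$. Doob's inequality shows that $\sup Z$ is tight, and so $Z$ is C-tight.

Let $h(k)=\sum_{j=1}^k1/j$. For $n_\mu\ge1$ we have exactly $\mathcal Lh(n_\mu)=b_\mu-d_\mu$. Until $n_\mu$ reaches zero, therefore,

$$
h(n_\mu(t))-h(n_\mu(0))=-r_\mu t+(G\tau)_\mu(t)+M_\mu(t), \tag{B1}
$$

where $M_\mu$ is a martingale with jumps at most 1.

The left side is at most $\ln[\sup Z/X_\mu(0)]$, so $\sup M_\mu$ is tight. By optional stopping, $M_\mu$ reaches $-a$ before exceeding $a'$ with probability at most $(a'+1)/a$. Thus $\inf M_\mu$ is tight as well. Equation (B1) now shows that $n_\mu$ avoids zero with probability tending to one, and that $1/\inf X_\mu$ is tight.

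We may therefore replace increments of $h(n_\mu)$ by increments of $\ln X_\mu$, with a uniform error $o(1)$. Distinct $M_\mu$ have no common jumps. Their brackets are

$$\int\Big(\frac{b_\mu}{n_\mu+1}+\frac{d_\mu}{n_\mu}\Big)dt=\int\frac{2\alpha_\mu}{X_\mu}\,dt+o(1).$$

Hence the $M_\mu$ are C-tight.

**3. The limit has no jumps.** We use a relative entropy estimate, as in the deterministic analysis of Ref. [9]. Fix $t_0<t_1$ and $\xi>0$, and let $\Delta$ denote increments over $[t_0,t_1]$. Let $\hat x$ be $X_S(t_0)$ with $\xi$ added to its component $\ell$.

By step 1, with probability tending to one, $y_\nu(\hat x)\ge\xi\Gamma_{\nu\ell}$ for all $\nu$. The inequality $\ln u\le u-1$ and the fact that $X_\nu(t_0)=o(1)$ give

$$\sum_\mu\hat x_\mu\,\Delta\ln X_\mu\le\sum_\mu\Delta X_\mu+\frac{\xi^2}{X_\ell(t_0)}\le\Delta Z+\frac{\xi^2}{X_\ell(t_0)}+o(1).$$

Multiplying the increment of Eq. (B1) by $\hat x_\mu$ and summing, we find

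$$
\sum_\nu\Gamma_{\nu\ell}\,\Delta\tau_\nu\le\frac{\xi}{X_\ell(t_0)}+\frac1\xi\Big[\Delta Z+\sum_\mu\hat x_\mu\,(r_\mu\Delta t-\Delta M_\mu)+o(1)\Big]. \tag{B2}
$$

Apply this to every interval of a fixed finite grid. Choose first $\xi$ small, then the mesh small, and then $s$ large. By step 2, the right side is small on all the intervals at once, with high probability.

Each $\tau_\nu$ is nondecreasing and each $\Gamma_{\nu\ell}$ is positive, so $\tau$ is C-tight. By Eq. (B1), so is $X_S$.

**4. Identification of the limit.** Let $(x,\tau,M)$ be a subsequential limit. The process $x$ is stationary, with $x_\mu>0$ and $y_\nu\ge0$ at all times. Lévy's theorem gives independent Brownian motions with $dM_\mu=\sqrt{2\alpha_\mu/x_\mu}\,dW_\mu$. Exponentiating Eq. (B1),

$$
dx_\mu=(\alpha_\mu-r_\mu x_\mu)\,dt+x_\mu\,(G\,d\tau)_\mu+\sqrt{2\alpha_\mu x_\mu}\,dW_\mu. \tag{B3}
$$

Before the limit, $\mathcal LX_\nu=w_\nu-y_\nu n_\nu-r_\nu n_\nu/s$. The martingale part of $X_\nu$ has a bracket bounded by a constant times $s^{-1}\int(1+Z)(dt+d\tau_\nu)$, which is $o(1)$. Since $X_\nu=o(1)$ at fixed times, the limit satisfies

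$$
y_\nu\,d\tau_\nu=w_\nu\,dt. \tag{B4}
$$

As $w_\nu\ge\alpha_\nu$, the set of times with $y_\nu=0$ has Lebesgue measure zero, and $\int dt/y_\nu$ is finite. It remains to show that $d\tau_\nu$ puts no mass on this set.

The process $Y_\nu=y_\nu(x(t))$ is a nonnegative continuous semimartingale with $\int d\langle Y_\nu\rangle/Y_\nu<\infty$. By the occupation formula and the right continuity of local times, its local time at zero vanishes. Tanaka's formula then gives $\mathbf 1_{\{Y_\nu=0\}}dY_\nu=0$ [16]. Only the singular parts of $d\tau$ contribute to this expression.

Let $\vartheta_\nu\ge0$ be the densities of these singular parts with respect to their sum. Whenever $\vartheta_\nu>0$ we have $Y_\nu=0$, and so $\sum_\mu G_{\mu\nu}x_\mu(G\vartheta)_\mu=0$. Multiplying by $\vartheta_\nu$ and summing gives

$$\sum_\mu x_\mu\,(G\vartheta)_\mu^2=0 .$$

This contradicts $(G\vartheta)_\ell=\sum_\nu\Gamma_{\nu\ell}\vartheta_\nu>0$, unless the singular parts are zero.

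Thus $x$ is a stationary solution of Eq. (15). Its one-time law is unique by App. C, so the convergence in step 1 holds without passing to subsequences.

## Appendix C: Uniqueness of the stationary law

We first prove pathwise uniqueness. Put $v_\mu=\sqrt{x_\mu}$ and $m_\nu=w_\nu/y_\nu$. In these variables the noise is additive:

$$dv_\mu=\Big[\frac{\alpha_\mu}{4v_\mu}-\frac{r_\mu v_\mu}2+\frac{v_\mu}2(Gm)_\mu\Big]dt+\sqrt{\frac{\alpha_\mu}2}\,dW_\mu .$$

Take two solutions with the same noise and the same initial value, and let $V=\sum_\mu(v_\mu-v'_\mu)^2$. The first two drift terms are decreasing in $v_\mu$, so

$$
\dot V\le\sum_{\mu,\nu}G_{\mu\nu}(v_\mu-v_\mu')(v_\mu m_\nu-v'_\mu m'_\nu)
=\frac12\sum_\nu(y_\nu-y'_\nu)(m_\nu-m'_\nu)+\frac12\sum_{\mu,\nu}G_{\mu\nu}(v_\mu-v'_\mu)^2(m_\nu+m'_\nu).
$$

The inequality of arithmetic and geometric means, followed by the triangle inequality, gives

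$$(y_\nu-y_\nu')(m_\nu-m_\nu')\le\big(\sqrt{w_\nu}-\sqrt{w'_\nu}\big)^2\le\sum_\mu R_{\nu\mu}(v_\mu-v'_\mu)^2 .$$

Hence $\dot V$ is at most a constant times $V[1+\sum_\nu(m_\nu+m'_\nu)]$. The bracket is integrable in time, so Gronwall's lemma gives $V=0$. This device is familiar from the theory of reflected diffusions [17]. By the Yamada–Watanabe theorem [18], the law of a solution is determined by its initial law.

Now take two stationary solutions with one-time laws $\pi$ and $\pi'$. Their equal mixture is a stationary solution with law $\bar\pi=(\pi+\pi')/2$. We denote its expectation by $\bar{\mathbb E}$ and write $\pi=\varrho\,\bar\pi$, where $0\le\varrho\le2$.

Weighting the mixture by $\varrho(x(0))$ gives a solution that starts from $\pi$. By uniqueness it has the law of the first stationary solution. Therefore

$$\bar{\mathbb E}\big[\varrho(x(0))\,\varrho(x(t))\big]=\int\varrho\,d\pi=\int\varrho^2\,d\bar\pi ,$$

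which implies $\varrho(x(t))=\varrho(x(0))$ almost surely.

Let $\Omega$ be a smooth connected domain whose closure is compact in the open cone $\{x_\mu>0,\ y_\nu>0\}$. In $\Omega$ the diffusion has smooth coefficients and is uniformly elliptic. When killed at the boundary, it has a strictly positive transition density. For $\bar\pi$-almost every $x\in\Omega$, it follows that $\varrho(x')=\varrho(x)$ for Lebesgue-almost every $x'\in\Omega$. So $\varrho$ is $\bar\pi$-almost everywhere constant on $\Omega$.

The cone is convex and has full $\bar\pi$-measure. Exhausting it by such domains gives $\varrho=1$, and hence $\pi=\pi'$.

## Appendix D: Two test vectors

We relabel the modes from the bottom of the spectrum by $\sigma\mapsto L-\sigma$. This leaves Eq. (A1) and the weights $\alpha_\sigma$ unchanged. The set $S$ now consists of the odd indices $i$, the set $O$ of the even indices $j$, and

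$$y_j(x)=\sum_{i<j}\Gamma_{ij}x_i-\sum_{i>j}\Gamma_{ij}x_i .$$

**The vector $\hat x$.** We first evaluate $y_j$ on the constant vector $\mathbf 1$ by pairing $i=j+d$ with $i=j-d$. If $d<j$ and $2j-d\le L$, Eq. (A1) gives

$$\Gamma_{j,j+d}-\Gamma_{j,j-d}\le2\Gamma_0f(d)f(2j-d)\le\frac{C\Gamma_0}{d^2j^2}.$$

If $2j-d>L$, the difference is nonpositive, because $f$ increases on $(L,2L)$. The unpaired negative terms have $d>j$, and their total size is at most $C\Gamma_0/j^3$. Thus $y_j(\mathbf 1)\ge-C\Gamma_0/j^2$.

For $u_i=i^{-1/2}$, we keep the term $i=j-1$ in the sum below and use Eq. (A2):

$$y_j(u)=u_j\,y_j(\mathbf 1)+\sum_i\Gamma_{ij}|u_i-u_j|\ \ge\ \Gamma_0\big(\tfrac13j^{-3/2}-Cj^{-5/2}\big).$$

This is at least $\Gamma_0j^{-3/2}/6$ once $j$ exceeds an absolute constant $j_0$.

For $j\le j_0$ and $L\ge2j_0$, the second form of Eq. (A1) gives $\Gamma_{1j}\ge\Gamma_0j^{-6}$. We therefore obtain $\hat x$ from $u$ by adding a large absolute constant to $u_1$. Then $y_j(\hat x)\ge\Gamma_0j^{-3/2}/6$ for all $j$, and $\sum_i\hat x_i\le C\sqrt L$.

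**The vector $\chi$.** Fix a Lipschitz function $\chi$ with values in $[0,1]$ that equals 1 on $[\frac13,\frac23]$ and vanishes outside $[\frac14,\frac34]$. Put $\chi_j=\chi(j/L)$ and

$$\Psi(a,b)=\frac{\chi(b)\sin^2\pi b}{\sin^4[\pi(a+b)/2]},$$

extended by zero for $b$ outside $[\frac14,\frac34]$. The denominator is bounded below on the support, so $\Psi$ is Lipschitz in $b$, uniformly for $a\in[0,1]$.

By Eq. (A1), the coefficient of $x_i$ in $\sum_j\chi_jy_j(x)$ is

$$\Gamma_0\sin^2k_i\sum_{d\ {\rm odd},\ d<L}f(d)^2\Big[\Psi\Big(\frac iL,\frac{i+d}L\Big)-\Psi\Big(\frac iL,\frac{i-d}L\Big)\Big]
\le\frac{C\Gamma_0\sin^2k_i}{L}\sum_{d\ge1}\frac1{d^3}.$$

The right side is at most $C\Gamma_0\alpha_i$. This completes the proof of Eq. (26).
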